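\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pl}{\widetilde{O}(1)}
\newcommand{\Be}{\mathsf{J}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{A nesting theorem for the largest Littlewood-Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C(n)$ be the largest Littlewood-Richardson coefficient $c^\lambda_{\mu\nu}$ with $|\lambda|=n$. Pak, Panova and Yeliussizov conjectured that $\mu$ and $\nu$ are nested whenever this maximum is attained. Pak and Soskin found a counterexample with $n=11$, and conjectured that for $n\geq16$ the two partitions are always nested and differ by a disjoint union of squares. We prove this for all sufficiently large $n$. The main step is to show that $c^\lambda_{\alpha\beta}>0$ whenever the three partitions have nearly maximal dimension and $|\alpha|$, $|\beta|$ are close to $n/2$.
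\end{abstract}
\maketitle

\section{Introduction}

For partitions $\lambda\vdash n$, $\mu\vdash k$ and $\nu\vdash n-k$, the Littlewood-Richardson coefficient $c^\lambda_{\mu\nu}$ is the coefficient of the Schur function $s_\lambda$ in $s_\mu s_\nu$. It is also the multiplicity of $\chi^\mu\times\chi^\nu$ in the restriction of the irreducible character $\chi^\lambda$ of $S_n$ to $S_k\times S_{n-k}$. Let $C(n)$ be its maximum over all $k,\lambda,\mu,\nu$. Stanley showed that $C(n)=2^{n/2-O(\sqrt n)}$ and asked which partitions attain the maximum~\cite{Sta}. The analogous question for the dimension of $\chi^\lambda$ leads to the limit shape of Logan-Shepp and Vershik-Kerov~\cite{LS77,VK85}; see~\cite{AE26} for recent work on the maximal dimension. Pak, Panova and Yeliussizov related Stanley's question to the same limit shape~\cite{PPY19}.

A limit shape describes a diagram only up to $o(n)$ boxes. For a triple with $c^\lambda_{\mu\nu}=C(n)$ and $|\mu|\leq|\nu|$, it leaves two finer questions unanswered.
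\begin{enumerate}[label=(\arabic*)]
\item Is $\mu$ contained in $\nu$?
\item If so, what does the skew diagram $\nu/\mu$ look like?
\end{enumerate}
A positive answer to (1) was conjectured in \cite[Conjecture~4.21]{PPY19}. Pak and Soskin found that it fails for $n=11$. They conjectured that for $n\geq16$ every maximizing triple has $\mu\subseteq\nu$, with $\nu/\mu$ a disjoint union of squares \cite[Conjecture~1.1]{PS26}. This means that no two boxes of $\nu/\mu$ share a row or a column. We call such a skew diagram, possibly empty, a \emph{rook strip}.

Pak and Soskin verified their conjecture for $16\leq n\leq45$. Strengthening \cite[Corollary~4.19]{PPY19}, they also proved that for each $n$ \emph{at least one} maximizing triple has this form. Their proof uses the inequalities of Lam, Postnikov and Pylyavskyy~\cite{LPP07}, which replace $(\mu,\nu)$ by a better pair without decreasing $c^\lambda_{\mu\nu}$. To reach \emph{every} maximizing triple, one needs these inequalities to be strict for a particular $\lambda$ that is not explicitly known. Chan and Pak have determined when they are identities of symmetric functions~\cite{CP26}, but this does not decide the matter for a single coefficient.

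Our argument runs as follows. If $\mu$ and $\nu$ do not differ by a rook strip, Proposition~\ref{p:exchange} gives an inequality
\[
c^\lambda_{\mu\nu}+c^\lambda_{\alpha\beta}\leq c^\lambda_{\mu^*\nu^*},
\]
where $\alpha$ and $\beta$ each differ from $\mu$ and $\nu$, respectively, by one ribbon. It is then enough to show that $c^\lambda_{\alpha\beta}>0$. We introduce \emph{heavy} partitions, whose dimensions are maximal up to a factor $\exp((\log n)^{O(1)})$. Maximizing triples are heavy (Proposition~\ref{p:upper} and Corollary~\ref{c:size}), and the ribbon moves above preserve heaviness (Proposition~\ref{p:moves}).

Theorem~\ref{t:positive} then shows that every heavy triple has a positive coefficient. By Proposition~\ref{p:nearby}, a heavy triple is within a few boxes of a triple whose coefficient is nearly $C(n)$. If the first triple violated a Horn inequality, the second would satisfy it almost with equality. Restricting invariants to Schubert varieties that are stable under a Levi subgroup shows that the coefficient of the second triple would then be too small (Proposition~\ref{p:levi}). This gives the main result.

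\begin{theorem}\label{t:main}
There is an $n_0$ with the following property. If $n\geq n_0$, $\lambda\vdash n$, $|\mu|\leq|\nu|$ and $c^\lambda_{\mu\nu}=C(n)$, then $\mu\subseteq\nu\subseteq\lambda$ and $\nu/\mu$ is a rook strip.
\end{theorem}

Thus both conjectures above hold for all but finitely many $n$. We do not compute $n_0$, and the range $46\leq n<n_0$ remains open. Pak and Soskin also conjecture that for $n\geq28$ the maximizing triple is unique up to symmetry; we do not address this. We prove Theorem~\ref{t:main} in a stronger form that covers nearly maximal coefficients (Theorem~\ref{t:strict}). As an application, Corollary~\ref{c:restriction} describes the most frequent constituents in the restrictions of a largest irreducible representation of $S_n$.

Section~\ref{s:prelim} fixes notation, states the results that we quote, and proves the inequality displayed above. Heavy partitions are studied in Section~\ref{s:heavy}. Section~\ref{s:bounds} contains the bounds on Littlewood-Richardson coefficients. The main theorem is proved in Section~\ref{s:main}, and the application is in Section~\ref{s:app}.

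\section{Preliminaries}\label{s:prelim}

\subsection{Asymptotic notation}
Our estimates depend on a large parameter $t$. We write $\pl$ for a quantity of absolute value at most $(\log t)^a$, where $a$ does not depend on $t$ or on the partitions involved. We write $X\lesssim Y$ if $X\leq Ye^{\pl}$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. In a hypothesis any fixed exponent $a$ is allowed. The exponents in the conclusion, and the threshold for $t$ beyond which it holds, depend only on the exponents in the hypothesis. We use the same notation with $n$ or $m$ in place of $t$. Large parameters used together will always have comparable logarithms.

The Poisson weight $\varpi_t(m)=e^{-t^2}t^{2m}/m!$ is at most $1$, and Stirling's formula gives
\begin{equation}\label{e:poisson}
\varpi_t(m)\approx1\qquad\text{if } m=t^2+t\,\pl .
\end{equation}

\subsection{Partitions and symmetric functions}
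We follow the notation of~\cite{Mac95}. In particular $\langle\,,\rangle$ is the Hall inner product and $p_1^\perp$ is the adjoint of multiplication by $p_1$. For $\lambda,\rho\vdash m$, let $f^\lambda$ be the dimension of $\chi^\lambda$ and set
\[
d(\lambda)=\frac{f^\lambda}{\sqrt{m!}},\qquad d_m=\max_{\lambda\vdash m}d(\lambda),\qquad X^\lambda(\rho)=\frac{\chi^\lambda(\rho)}{\sqrt{z_\rho}} .
\]
The matrix $(X^\lambda(\rho))$ is orthogonal, so $|X^\lambda(\rho)|\leq1$. Also $X^\lambda(1^m)=d(\lambda)$. There are at most $e^{3\sqrt m}$ partitions of $m$, and hence $d_m\geq e^{-2\sqrt m}$. We write $\supp\rho$ for the sum of the parts of $\rho$ that exceed $1$.

The elements of $S(\lambda)=\{\lambda_i-i\mid i\geq1\}$ are the \emph{particles} of $\lambda$, and the other integers are its \emph{holes}. Moving one particle to a hole adds or removes a ribbon. The largest particle is $\lambda_1-1$ and the smallest hole is $-\ell(\lambda)$. Set $b(\lambda)=\max(\lambda_1,\ell(\lambda))$. If $N\geq\ell(\lambda)$ and $x_i=\lambda_i-i$, the Frobenius formula reads
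\begin{equation}\label{e:frobenius}
\frac{f^\lambda}{|\lambda|!}=\frac{\prod_{i<j\leq N}(x_i-x_j)}{\prod_{i\leq N}(x_i+N)!}.
\end{equation}

\subsection{The limit shape}
The \emph{profile} $\omega_\lambda$ is the function on $\mathbb R$ that equals $|x|+2\,\#\{\text{boxes of content }x\}$ at each integer $x$ and is linear between consecutive integers. Its slope on $[x,x+1]$ is $-1$ if $x$ is a particle and $1$ if $x$ is a hole. Let
\[
\Omega_m(x)=\frac2\pi\Bigl(x\arcsin\frac{x}{2\sqrt m}+\sqrt{4m-x^2}\Bigr)\quad\text{for }|x|\leq2\sqrt m,
\]
and $\Omega_m(x)=|x|$ otherwise. We use two results of Vershik and Kerov. The first is their upper bound on dimensions. The second follows from their formula for $\log d(\lambda)$ by dropping nonnegative terms.

\begin{theorem}[\cite{VK85}; see also \cite{Buf12}]\label{t:vk}
There are constants $a_0,A_0>0$ such that, for all $m\geq1$ and $\lambda\vdash m$, we have $d(\lambda)\leq A_0e^{-a_0\sqrt m}$, and $F=\omega_\lambda-\Omega_m$ satisfies
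\[
\iint_{\mathbb R^2}\Bigl(\frac{F(x)-F(y)}{x-y}\Bigr)^2dx\,dy\leq A_0\bigl(\sqrt m-\log d(\lambda)\bigr).
\]
\end{theorem}

\begin{lemma}\label{l:shape}
Let $n$ be large, $1\leq m\leq n$, and $\lambda\vdash m$ with $d(\lambda)\geq\exp(-n^{0.54})$.
\begin{enumerate}
\item $\sup|\omega_\lambda-\Omega_m|=O(n^{0.385})$.
\item The number of parts of $\lambda$ that are at least $n^{0.4}$ is $2\sqrt m+O(n^{0.44})$.
\item If $m\geq n/4$, then $\lambda_i\geq\varepsilon_0\sqrt n$ for all $i\leq1.96\sqrt m$, where $\varepsilon_0>0$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagram contains a rectangle with sides $r$ and $r+|x|$, where $2r=\omega_\lambda(x)-|x|$. Hence $0\leq\omega_\lambda(x)-|x|\leq\min(2\sqrt m,2m/|x|)$. It follows that $\delta=\sup|F|$ is at most $2\sqrt m$, and that $|F(y)|\leq\delta/4$ for $|y|\geq T:=8m/\delta$. Since $F$ is $2$-Lipschitz, $|F|\geq\delta/2$ on an interval of length $\delta/2$, which must lie in $[-T,T]$. Integrating over $x$ in this interval and $y\in[T,2T]$ bounds the integral in Theorem~\ref{t:vk} below by a constant times $\delta^4/m$. This proves (a).

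For integers $j\geq0$ and $g\geq1$, there are at least $g$ boxes of content $-j$ if and only if $\lambda_{j+g}\geq g$. By (a), the number of such boxes is $(\Omega_m(j)-j)/2+O(n^{0.385})$. The main term is zero for $j\geq2\sqrt m$. For $j=2\sqrt m-v$ with $v\geq0$ it is at least a constant times $v^{3/2}m^{-1/4}$.

Take $g=\lceil n^{0.4}\rceil$. Then $j=\lceil2\sqrt m\rceil$ gives the upper bound in (b). The lower bound is trivial if $2\sqrt m<n^{0.44}$, and otherwise follows from $j=\lfloor2\sqrt m-n^{0.44}\rfloor$. For (c), take $j=\lceil1.96\sqrt m\rceil$ and $g=\lceil\varepsilon_0\sqrt n\rceil$.
\end{proof}

\subsection{The infinite wedge}
The formalism in this subsection, and its connection with Bessel functions, can be found in~\cite{Oko01}. Consider the Hilbert space with an orthonormal basis $v_S$ indexed by the sets $S\subset\mathbb Z$ that differ from $\mathbb Z_{<0}$ in finitely many elements. We identify $s_\lambda$ with $v_{S(\lambda)}$. The operator $\psi_x$ sends $v_S$ to $\pm v_{S\cup\{x\}}$ if $x\notin S$ and to $0$ otherwise. Its adjoint is $\psi_x^*$. Multiplication by $p_1$ extends to $\sum_x\psi_{x+1}\psi_x^*$, and the operators $U_t=\exp(t(p_1-p_1^\perp))$ form a one-parameter unitary group. We have
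\begin{equation}\label{e:boson}
U_tg=e^{-t^2/2}e^{tp_1}g\qquad\text{for }g\in\mathbb R[p_2,p_3,\ldots].
\end{equation}

Let $\Be_r=J_r(2t)$ be the Bessel function, defined by $e^{t(z-1/z)}=\sum_r\Be_rz^r$. Since $[p_1,\psi_j]=\psi_{j+1}$ and $[p_1^\perp,\psi_j]=\psi_{j-1}$, the operators $\Psi_j=U_t\psi_jU_t^{-1}$ satisfy
\begin{equation}\label{e:fermion}
\Psi_j=\sum_x\Be_{x-j}\psi_x,\qquad\psi_x=\sum_j\Be_{x-j}\Psi_j .
\end{equation}
Put $\Phi_t=U_t1$. Then $\Psi_j\Phi_t=0$ for $j<0$, and $\Psi_j^*\Phi_t=0$ for $j\geq0$. If $\eta\vdash s$ has a Durfee square of side $q$, then $q\leq\sqrt s$ and
\begin{equation}\label{e:excited}
U_ts_\eta=\pm\Psi_{j_1}\cdots\Psi_{j_q}\Psi^*_{l_1}\cdots\Psi^*_{l_q}\Phi_t,\qquad 0\leq j_i<s,\quad -s\leq l_i<0 .
\end{equation}

For $r\geq0$ we have $|\Be_{-r}|=|\Be_r|\leq\min(1,t^r/r!)$. In particular $|\Be_r|\leq2^{-r}$ for $r\geq6t$, so for large $t$
\begin{equation}\label{e:B}
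\sum_r|\Be_r|\leq\sum_r|\Be_r|^{1/2}\leq B:=13t .
\end{equation}
Write $\|\cdot\|_\infty$ for the largest absolute value of a coordinate in the basis $v_S$. By \eqref{e:fermion} and \eqref{e:B}, each of $\Psi_j$ and $\Psi_j^*$ multiplies this norm by at most $B$.

\subsection{The Horn inequalities}
For $I=\{i_1<\cdots<i_r\}\subset\{1,\ldots,N\}$, let $I^c$ be its complement, and set
\[
\tau(I)=(i_r-r,\ldots,i_1-1),\qquad\lambda_I=(\lambda_{i_1},\ldots,\lambda_{i_r}).
\]
Three subsets $(I,J,K)$ of the same size $r$, with $0<r<N$, form a \emph{Horn triple} if $c^{\tau(K)}_{\tau(I)\tau(J)}>0$.

\begin{theorem}[\cite{Kly98,KT99}; see \cite{Ful00}]\label{t:horn}
Let $\lambda,\mu,\nu$ have at most $N$ parts, with $|\lambda|=|\mu|+|\nu|$. Then $c^\lambda_{\mu\nu}>0$ if and only if $|\lambda_K|\leq|\mu_I|+|\nu_J|$ for every Horn triple $(I,J,K)$.
\end{theorem}

For a Horn triple we have $\tau(K)_r\geq\tau(I)_r+\tau(J)_r$, as one sees by factoring out powers of the determinant of $\GL_r$. Also $\tau(K)$ contains $\tau(I)$ and $\tau(J)$. These two facts give
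\begin{equation}\label{e:hornfacts}
\min K\geq\min I+\min J-1,\qquad\min K^c\leq\min(I^c\cup J^c).
\end{equation}

\subsection{Comparing products of Schur functions via Temperley-Lieb immanants}
Let $x_1\geq\cdots\geq x_R$ and $y_1\geq\cdots\geq y_R$ be integers. Let $\Delta_{I,J}$ be the minor of the matrix $(h_{x_i-y_j})$ with rows $I$ and columns $J$. Place points $1,\ldots,R,R',\ldots,1'$ in this order on a circle. Given $(I,J)$, color $i$ black if $i\in I$, color $j'$ black if $j\notin J$, and color the other points white. A noncrossing perfect matching of the points is \emph{compatible} with $(I,J)$ if each arc joins points of different colors.

\begin{theorem}[{\cite{Hai93,RS05,RS06}; see \cite[\S2]{LPP07}}]\label{t:tl}
There are Schur-nonnegative symmetric functions $\mathrm{Imm}_{\mathfrak m}$, indexed by the noncrossing perfect matchings $\mathfrak m$, with the following property. Whenever $|I|=|J|$, the product $\Delta_{I,J}\Delta_{I^c,J^c}$ is the sum of $\mathrm{Imm}_{\mathfrak m}$ over all $\mathfrak m$ compatible with $(I,J)$.
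\end{theorem}

The next proposition follows the method of~\cite{LPP07}, but keeps an explicit part of the remainder. We say that $\mu$ and $\nu$ \emph{differ by a rook strip} if one contains the other and their difference is a rook strip.

\begin{proposition}\label{p:exchange}
Suppose that $\mu$ and $\nu$ do not differ by a rook strip. Then there are partitions $\alpha,\beta,\mu^*,\nu^*$ such that
\[
c^\lambda_{\mu\nu}+c^\lambda_{\alpha\beta}\leq c^\lambda_{\mu^*\nu^*}\qquad\text{for all }\lambda .
\]
Here $\alpha$ is obtained from $\mu$, and $\beta$ from $\nu$, by moving one particle. Moreover $|\alpha|+|\beta|=|\mu|+|\nu|$, and $b(\alpha),b(\beta)\leq\max(b(\mu),b(\nu))+1$.
\end{proposition}

\begin{proof}
For $e\in\{0,1\}$, call $(\mu,\nu)$ \emph{$e$-alternating} if the elements of the symmetric difference of $S(\mu)+e$ and $S(\nu)$, listed in order, belong alternately to the two sets. The function
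\[
x\longmapsto\#\bigl((S(\mu)+e)\cap[x,\infty)\bigr)-\#\bigl(S(\nu)\cap[x,\infty)\bigr)
\]
equals $0$ for $x\gg0$ and $e$ for $x\ll0$. For a $0$-alternating pair it does not change sign, so $\mu$ and $\nu$ are nested. For a $1$-alternating pair it takes values in $\{0,1\}$, so $\mu_{i+1}\leq\nu_i\leq\mu_i+1$ for all $i$. Thus if $(\mu,\nu)$ were $0$-alternating, and both $(\mu,\nu)$ and $(\nu,\mu)$ were $1$-alternating, then $\mu$ and $\nu$ would differ by a rook strip. After possibly interchanging them, we may fix $e$ such that $(\mu,\nu)$ is not $e$-alternating.

Take $N\geq\ell(\mu),\ell(\nu)$ and $R=2N+e$. Let $x_1\geq\cdots\geq x_R$ list, with multiplicity, the elements of $S(\mu)+e$ and $S(\nu)$ that are at least $-N$. Let $y_{2j-1}=e-j$ and $y_{2j}=-j$, and let $J$ be the set of odd indices. Call $I$ \emph{admissible} if $|I|=N+e$ and $I$ contains exactly one of $i,i+1$ whenever $x_i=x_{i+1}$. An admissible $I$ determines partitions $\alpha,\beta$ by
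\[
(S(\alpha)+e)\cap[-N,\infty)=\{x_i\mid i\in I\},\qquad S(\beta)\cap[-N,\infty)=\{x_i\mid i\notin I\}.
\]
Then $|\alpha|+|\beta|=|\mu|+|\nu|$, and $\Delta_{I,J}\Delta_{I^c,J^c}=s_\alpha s_\beta$ by the Jacobi-Trudi formula. Some admissible $I_0$ gives $(\mu,\nu)$. The set $I=J$ is also admissible; let $(\mu^*,\nu^*)$ be its pair. Its coloring alternates around the circle, so every noncrossing matching is compatible with it.

Call an index $i$ \emph{single} if the value $x_i$ is not repeated. Consecutive single indices have opposite parity. Their colors for $I_0$ do not alternate, so there are at least two of them. Both colors occur among them, since the black ones outnumber the white ones by $e$. If each parity class of single indices had only one color, the colors would therefore alternate. Hence there are single indices $i\in I_0$ and $i_1\notin I_0$ of the same parity.

Let $I_1=(I_0\setminus\{i\})\cup\{i_1\}$, and let $(\alpha,\beta)$ be its pair. A matching compatible with both $(I_0,J)$ and $(I_1,J)$ must join $i$ to $i_1$, because only these two points change color. This is impossible, since an odd number of points lies between them. By Theorem~\ref{t:tl}, $s_{\mu^*}s_{\nu^*}-s_\mu s_\nu-s_\alpha s_\beta$ is Schur-nonnegative.

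Finally, each particle of $\alpha$ or $\beta$ is within distance $1$ of a particle of $\mu$ or $\nu$, and the same holds for holes. This bounds $b(\alpha)$ and $b(\beta)$.
\end{proof}

\begin{example}
Let $\mu=(4,1)$ and $\nu=(3,2,1)$. With $e=0$ and $N=3$ we have $x=(3,2,0,-1,-2,-3)$ and $I_0=\{1,4,6\}$. Exchanging the indices $1$ and $3$ gives
\[
c^\lambda_{(4,1),(3,2,1)}+c^\lambda_{(1,1),(4,4,1)}\leq c^\lambda_{(4,2,1),(3,1)} .
\]
The counterexample of~\cite{PS26} is this pair together with $\lambda=(5,3,2,1)$. There the second term vanishes, because $\lambda$ does not contain $(4,4,1)$.
\end{example}

\section{Partitions of nearly maximal dimension}\label{s:heavy}

It is convenient to compare partitions of different sizes. By \eqref{e:boson}, the coordinates of $\Phi_t$ are
\[
w_t(\lambda)=e^{-t^2/2}\,t^{|\lambda|}\frac{f^\lambda}{|\lambda|!}=\sqrt{\varpi_t(|\lambda|)}\;d(\lambda).
\]
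We also write $w_t(S(\lambda))$ for $w_t(\lambda)$. Let $Z(t)=\max_\lambda w_t(\lambda)=\|\Phi_t\|_\infty$. Considering partitions of $\lfloor t^2\rfloor$ shows that $e^{-3t}\leq Z(t)\leq1$ for large $t$. Let $\kappa(r)=\max_{j\geq r}|\Be_j|$, which is a nonincreasing function of the integer $r$.

\begin{definition}
A partition $\lambda$ is \emph{$t$-heavy} if $w_t(\lambda)\gtrsim Z(t)$. It is \emph{$t$-narrow} if $\kappa(b(\lambda))\gtrsim1$.
\end{definition}

We will use that
\begin{equation}\label{e:kappa}
\kappa(r)\gtrsim1\quad\text{implies}\quad r\leq2.75\,t\ \text{ and }\ \kappa(r+\pl)\gtrsim1 .
\end{equation}
The first assertion holds because $|\Be_j|\leq(et/j)^j$ and $e<2.75$. For the second, the recurrence $\Be_r=\frac{r+1}t\Be_{r+1}-\Be_{r+2}$ gives $\kappa(r)\leq4\kappa(r+1)$ for $0\leq r\leq3t-1$, and $\kappa$ is constant for $r\leq0$.

\begin{lemma}\label{l:excited}
If $g$ is a homogeneous symmetric function of degree $s$ and norm $1$, then $\|U_tg\|_\infty\leq t^{3\sqrt s}Z(t)$.
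\end{lemma}

\begin{proof}
By \eqref{e:excited} we have $\|U_ts_\eta\|_\infty\leq B^{2\sqrt s}Z(t)$ for $\eta\vdash s$. The absolute values of the Schur coefficients of $g$ sum to at most $e^{1.5\sqrt s}$, and $e^{1.5}B^2\leq t^3$ for large $t$.
\end{proof}

\begin{lemma}\label{l:lipschitz}
The following hold for large $t$.
\begin{enumerate}
\item $|\log Z(t')-\log Z(t)|=O((1+|t'-t|)\log^2t)$ for $t/2\leq t'\leq2t$.
\item If $w_t(\lambda)\geq e^{-Y}Z(t)$, then $|\lambda|=t^2+O(t(Y+\log^2t))$.
\item If $\lambda$ is $t$-heavy and $t'=t+\pl$, then $\lambda$ is $t'$-heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|v|\leq1$. We have $\Phi_{t+v}=e^{-v^2/2}\sum_s\frac{v^s}{s!}U_tp_1^s$, and $p_1^s$ has norm $\sqrt{s!}$. Lemma~\ref{l:excited} and the inequality $3\sqrt s\log t\leq s+3\log^2t$ give
\[
Z(t+v)\leq Z(t)\sum_s\frac{t^{3\sqrt s}}{\sqrt{s!}}\leq Z(t)e^{O(\log^2t)} .
\]
Iterating in both directions proves (a).

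Under the hypothesis of (b), for $v=\pm1$ we obtain
\[
|\lambda|\log(1+v/t)-tv-\tfrac12=\log\frac{w_{t+v}(\lambda)}{w_t(\lambda)}\leq Y+O(\log^2t).
\]
The two signs give the upper and lower bounds on $|\lambda|$.

For (c), part (b) and \eqref{e:poisson} give $w_{t'}(\lambda)\approx d(\lambda)\approx w_t(\lambda)$, and (a) gives $Z(t')\approx Z(t)$.
\end{proof}

The next proposition shows that a few particles of a heavy partition can be moved over long distances at little cost.

\begin{proposition}\label{p:moves}
The following hold for large $t$.
\begin{enumerate}
\item A $t$-heavy partition is $t$-narrow.
\item Suppose that $\lambda$ is $t$-heavy, and that $\tilde\lambda$ is $t$-narrow and is obtained from $\lambda$ by moving $\pl$ particles. Then $\tilde\lambda$ is $t$-heavy.
\item Let $g$ be homogeneous of degree $\pl$ and norm $1$. If $|\langle U_tg,s_\lambda\rangle|\gtrsim Z(t)$, then $\lambda$ is $t$-heavy.
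\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $x=\lambda_1-1$. By \eqref{e:fermion} we have $\psi_x^*\Phi_t=\sum_{j<0}\Be_{x-j}\Psi_j^*\Phi_t$. Therefore
\[
w_t(\lambda)\leq\|\psi_x^*\Phi_t\|_\infty\leq BZ(t)\sum_{r\geq\lambda_1}|\Be_r|\leq B^2Z(t)\,\kappa(\lambda_1)^{1/2}.
\]
So $\kappa(\lambda_1)\gtrsim1$. Since $w_t$ is invariant under conjugation, also $\kappa(\ell(\lambda))\gtrsim1$.

\smallskip
(b) Let $S=S(\lambda)$ and $b=\max(b(\lambda),b(\tilde\lambda))$. By (a) and \eqref{e:kappa}, $\kappa(b)\gtrsim1$ and $b\leq3t$. For a hole $x$ and a particle $y$ of $\lambda$, put
\[
R(x,y)=\frac{w_t((S\cup\{x\})\setminus\{y\})}{w_t(S)}\leq\frac{Z(t)}{w_t(\lambda)}\lesssim1 .
\]
The set $S(\tilde\lambda)$ arises from $S$ by replacing particles $y_1,\ldots,y_q$ by holes $x_1,\ldots,x_q$, where $q=\pl$. All of these lie in $[-b,b-1]$. By \eqref{e:frobenius},
\[
\frac{w_t(\tilde\lambda)}{w_t(\lambda)}=\frac{\prod_{i<j}|x_i-x_j|\,|y_i-y_j|}{\prod_{i\neq j}|x_i-y_j|}\prod_iR(x_i,y_i)\geq(6t)^{-q^2}\prod_iR(x_i,y_i).
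\]
It suffices to prove that $R(x,y)\gtrsim1$ for every hole $x$ and particle $y$ in $[-b,b-1]$.

Choose $r\geq b$ with $|\Be_r|=\kappa(b)$. As $x-r<0$, we have $\Psi_{x-r}\Phi_t=0$. The coordinate of $v_{S\cup\{x\}}$ in this equation gives
\[
\kappa(b)\leq\sum_{y'\in S}|\Be_{y'-x+r}|\,R(x,y').
\]
Hence some particle $y'$ has $R(x,y')\geq\kappa(b)/B$. Similarly $\Psi^*_{y+r}\Phi_t=0$, and the coordinate of $v_{S\setminus\{y\}}$ gives a hole $x'$ with $R(x',y)\geq\kappa(b)/B$.

By \eqref{e:frobenius}, the quantity $|x-y|R(x,y)$ is a function of $x$ times a function of $y$. Consequently
\[
R(x,y)=\frac{|x-y'|\,|x'-y|}{|x-y|\,|x'-y'|}\cdot\frac{R(x,y')R(x',y)}{R(x',y')} .
\]
The second factor is $\gtrsim1$. The distances are positive integers, so the triangle inequality gives $|x'-y'|\leq3|x'-y|\,|y-x|\,|x-y'|$. Thus the first factor is at least $1/(3(6t)^2)$. This proves (b).

\smallskip
(c) Let $s$ be the degree of $g$. Some $\eta\vdash s$ has $|\langle U_ts_\eta,s_\lambda\rangle|\gtrsim Z(t)$. By \eqref{e:excited} and \eqref{e:fermion}, this inner product is a sum of terms
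\[
\pm\,w_t(\lambda^\circ)\prod_{i=1}^q\Be_{x_i-j_i}\Be_{y_i-l_i},
\]
at most one for each choice of integers $x_i,y_i$. Here $S(\lambda)$ is obtained from $S(\lambda^\circ)$ by deleting the $y_i$ and then inserting the $x_i$. By \eqref{e:B}, some term satisfies
\[
w_t(\lambda^\circ)\prod_i|\Be_{x_i-j_i}\Be_{y_i-l_i}|^{1/2}\geq B^{-2q}|\langle U_ts_\eta,s_\lambda\rangle|\gtrsim Z(t).
\]
So $\lambda^\circ$ is $t$-heavy, and each Bessel factor is $\gtrsim1$ in absolute value. Since $|j_i|,|l_i|\leq s$, \eqref{e:kappa} gives $\kappa(x_i+1)\gtrsim1$ and $\kappa(-y_i)\gtrsim1$. Now $b(\lambda)$ is at most the largest of the numbers $b(\lambda^\circ)$, $x_i+1$ and $-y_i$. Applying (a) to $\lambda^\circ$ shows that $\lambda$ is $t$-narrow. It is then $t$-heavy by (b).
\end{proof}

We can now show that there are heavy partitions of every large size.

\begin{proposition}\label{p:exist}
We have $d_m\approx Z(\sqrt m)$. Consequently, $\lambda\vdash m$ is $\sqrt m$-heavy if and only if $d(\lambda)\gtrsim d_m$.
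\end{proposition}

\begin{proof}
By \eqref{e:poisson} it is enough to prove $d_m\gtrsim Z(\sqrt m)$. Put $t=\sqrt m-\log^3m$ and choose $\lambda$ with $w_t(\lambda)=Z(t)$. By Lemma~\ref{l:lipschitz}(b), $m-|\lambda|=(2+o(1))\,t\log^3m$. Write this number as $r_1+\cdots+r_q$, with $q=O(\log^3m)$ and integers $r_i\in[t/4,t/2]$.

Let $S=S(\lambda)$ and $T=\lfloor t\rfloor$. The number of particles $y\in[-T,0)$ for which $y+r_i$ is a hole is at least
\[
\#(S\cap[-T,0))-\#(S\cap[r_i-T,r_i))=\#(S\cap[-T,r_i-T))-\#(S\cap[0,r_i)).
\]
Since $d(\lambda)\geq e^{-3t}$, Lemma~\ref{l:shape}(a) applies. It shows that the number of particles in a subinterval of $[-t,t]$ is the integral of $\frac1\pi\arccos\frac x{2t}$ over that interval, up to $o(t)$. This density exceeds $0.58$ on $[-t,-t/2]$ and is at most $0.5$ on $[0,t/2]$. So the displayed quantity is at least $t/100$.

We can therefore choose distinct particles $y_1,\ldots,y_q\in[-T,0)$ such that the $y_i+r_i$ are distinct holes. Moving each $y_i$ to $y_i+r_i$ produces a partition $\tilde\lambda\vdash m$. Lemma~\ref{l:shape}(c) gives $b(\lambda)\geq t$, so $b(\tilde\lambda)\leq b(\lambda)$. By Proposition~\ref{p:moves}, $\tilde\lambda$ is $t$-heavy. Hence $d_m\geq w_t(\tilde\lambda)\gtrsim Z(t)\approx Z(\sqrt m)$.
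\end{proof}

\begin{lemma}\label{l:character}
Let $\lambda,\rho\vdash m$ and $s=\supp\rho$. Then $|X^\lambda(\rho)|\lesssim e^{s/100}Z(\sqrt m)$. If $s=\pl$ and $|X^\lambda(\rho)|\gtrsim Z(\sqrt m)$, then $\lambda$ is $\sqrt m$-heavy.
\end{lemma}

\begin{proof}
Put $t=\sqrt m$. If $s\geq300t$, then $|X^\lambda(\rho)|\leq1\leq e^{s/100}Z(t)$. Otherwise let $\bar\rho$ consist of the parts of $\rho$ that exceed $1$, and let $g=p_{\bar\rho}/\sqrt{z_{\bar\rho}}$. By \eqref{e:boson},
\[
\langle U_tg,s_\lambda\rangle=\sqrt{\varpi_t(m-s)}\;X^\lambda(\rho),
\]
and $\varpi_t(m-s)\approx1$ by \eqref{e:poisson}. The first claim follows from Lemma~\ref{l:excited}, since $3\sqrt s\log t\leq s/100+O(\log^2t)$. The second follows from Proposition~\ref{p:moves}(c).
\end{proof}

\section{Multiplicity bounds}\label{s:bounds}

Let $\lambda\vdash n$, $\mu\vdash k$ and $\nu\vdash n-k$. We call $(\lambda,\mu,\nu)$ a \emph{heavy triple} if $\lambda$ is $\sqrt n$-heavy and $\mu,\nu$ are $\sqrt{n/2}$-heavy. Set
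\[
u=\frac{|n-2k|}{\sqrt n},\qquad M(n)=2^{n/2}\,Z(\sqrt n)\,Z(\sqrt{n/2})^2 .
\]
For large $n$ we have $M(n)\geq2^{n/2}e^{-8\sqrt n}$. A heavy triple has $u=\pl$, by Lemma~\ref{l:lipschitz}(b).

Expanding in power sums gives $c^\lambda_{\mu\nu}=\sum_{s=0}^nc_s$, where
\[
c_s=\sum_{\substack{\rho\vdash k,\ \xi\vdash n-k\\ \supp\rho+\supp\xi=s}}\Bigl(\frac{z_{\rho\cup\xi}}{z_\rho z_\xi}\Bigr)^{1/2}X^\lambda(\rho\cup\xi)X^\mu(\rho)X^\nu(\xi).
\]
There are at most $(s+1)e^{6\sqrt s}$ terms in this sum. Let $v$ be the difference between the numbers of parts equal to $1$ in $\xi$ and in $\rho$. The partition $\rho\cup\xi$ has $n-s$ parts equal to $1$ and at most $s/2$ others. Hoeffding's bound on a binomial coefficient therefore gives
\[
\frac{z_{\rho\cup\xi}}{z_\rho z_\xi}=\prod_i\binom{m_i(\rho)+m_i(\xi)}{m_i(\rho)}\leq2^{s/2}\cdot2^{n-s}e^{-v^2/(2n)} .
\]
Since $|v-(n-2k)|\leq s\leq n$, we have $u^2\leq2v^2/n+2s$, and so $v^2/(4n)\geq u^2/500-s/250$. As $\frac14\log2-\frac1{250}>\frac16$, there is an absolute constant $A$ such that
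\begin{equation}\label{e:level}
|c_s|\leq A\,2^{n/2}e^{-s/6-u^2/500}\max_{\rho,\xi}|X^\lambda(\rho\cup\xi)X^\mu(\rho)X^\nu(\xi)|,
\end{equation}
where the maximum is over the terms of $c_s$. This holds for every $n\geq1$.

\begin{lemma}\label{l:crude}
Let $n\geq3$ and $\lambda\vdash m$ with $1\leq m\leq n$. Then $c^\lambda_{\mu\nu}=O\bigl(2^{m/2}d(\lambda)^{1/(6\log n)}\bigr)$ for all $\mu,\nu$.
\end{lemma}

\begin{proof}
If $\rho\vdash m$ and $\supp\rho=s$, then $|X^\lambda(\rho)|\leq f^\lambda/\sqrt{(m-s)!}\leq d(\lambda)n^{s/2}$. Since also $|X^\lambda(\rho)|\leq1$, we get $|X^\lambda(\rho)|\leq d(\lambda)^{1/(6\log n)}e^{s/12}$. Insert this in \eqref{e:level}, with $m$ in place of $n$, and sum over $s$.
\end{proof}

\begin{proposition}\label{p:upper}
Uniformly over all triples and all $s$,
\begin{equation}\label{e:fine}
|c_s|\lesssim M(n)\,e^{-s/7-u^2/1000}.
\end{equation}
In particular $C(n)\lesssim M(n)$. If $c^\lambda_{\mu\nu}\gtrsim M(n)$, then $(\lambda,\mu,\nu)$ is a heavy triple.
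\end{proposition}

\begin{proof}
If $u>\sqrt n/2$, then $2^{n/2}e^{-u^2/1000}\leq M(n)$ for large $n$. In this case \eqref{e:fine} follows by bounding the maximum in \eqref{e:level} by $1$. Otherwise $n/4\leq k\leq3n/4$, and both $\sqrt k$ and $\sqrt{n-k}$ are within $u$ of $\sqrt{n/2}$. By Lemma~\ref{l:lipschitz}(a),
\[
Z(\sqrt k)Z(\sqrt{n-k})\leq Z(\sqrt{n/2})^2e^{O((1+u)\log^2n)}\lesssim Z(\sqrt{n/2})^2e^{u^2/1000}.
\]
Now apply Lemma~\ref{l:character} to the three characters in \eqref{e:level}. This gives \eqref{e:fine}, since $\frac16-\frac2{100}>\frac17$.

Suppose that $c^\lambda_{\mu\nu}\gtrsim M(n)$. By \eqref{e:fine} we have $u=\pl$, and some $s=\pl$ has $|c_s|\gtrsim M(n)$. By \eqref{e:level} and Lemma~\ref{l:lipschitz}(a), some term of $c_s$ has
\[
|X^\lambda(\rho\cup\xi)|\,|X^\mu(\rho)|\,|X^\nu(\xi)|\gtrsim Z(\sqrt n)\,Z(\sqrt k)\,Z(\sqrt{n-k}).
\]
By Lemma~\ref{l:character}, each factor on the left is $\lesssim$ the corresponding factor on the right. Hence each is also $\gtrsim$ that factor. The second part of Lemma~\ref{l:character} and Lemma~\ref{l:lipschitz}(c) show that the triple is heavy.
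\end{proof}

For a heavy triple the term $c_0$ is large, but the other terms might cancel it. We suppress them with a polynomial of low degree in the down-up operator $p_1p_1^\perp$ of Young's lattice~\cite{Sta88}. The polynomial is a partial sum of the generating series of the Meixner polynomials.

\begin{proposition}\label{p:nearby}
Let $(\lambda,\mu,\nu)$ be a heavy triple.
\begin{enumerate}
\item There is $\hat\lambda\vdash n$ with $\sum_i|\hat\lambda_i-\lambda_i|=\pl$ and $c^{\hat\lambda}_{\mu\nu}\gtrsim M(n)$.
\item There are $\hat\mu,\hat\nu$ with $c^\lambda_{\hat\mu\hat\nu}\gtrsim M(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $u=\pl$ and $d\geq w_t$, we have
\[
c_0=\binom nk^{1/2}d(\lambda)d(\mu)d(\nu)\gtrsim M(n).
\]
Let $\theta=e^{-1/7}$. For a positive integer $D$ define
\[
Q(s)=[z^D]\ \frac1{1-z}\Bigl(\frac{1-z}{1-\theta z}\Bigr)^s .
\]
The function $\log\frac{1-z}{1-\theta z}$ vanishes at $0$ and has modulus less than $1$ on $|z|=\frac12$. Hence $Q$ is a polynomial of degree at most $D$, whose coefficients have absolute value at most $2^{D+1}$. Clearly $Q(0)=1$.

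For an integer $s\geq1$, the function defining $Q(s)$ is holomorphic in $|z|<1/\theta$. On the circle $|z|=\theta^{-1/2}$ we have $|1-z|=\theta^{-1/2}|1-\theta z|$. Cauchy's estimate gives $Q(s)=O(e^{(s-D)/14})$. By \eqref{e:fine},
\[
\sum_{s\geq1}|Q(s)c_s|\lesssim M(n)e^{-D/14},
\]
uniformly in $D$. Choose $D=\pl$ so that this sum is at most $c_0/2$.

Let $E$ be the derivation of the ring of symmetric functions with $Ep_\rho=(\supp\rho)\,p_\rho$. It is self-adjoint, and
\[
\langle s_\mu s_\nu,Q(E)s_\lambda\rangle=\langle Q(E)(s_\mu s_\nu),s_\lambda\rangle=\sum_sQ(s)c_s\geq c_0/2\gtrsim M(n).
\]
In degree $m$ we have $E=m-p_1p_1^\perp$. So for $\gamma\vdash m$, the function $Es_\gamma$ is a combination of Schur functions whose shapes arise from $\gamma$ by moving at most one box. The absolute values of its coefficients sum to at most $2m^2$.

It follows that the left side above is a combination of numbers $c^{\hat\lambda}_{\mu\nu}$ with $\sum_i|\hat\lambda_i-\lambda_i|\leq2D$. The absolute values of the coefficients sum to at most $(D+1)2^{D+1}(2n^2)^D\lesssim1$. This proves (a). Expanding $Q(E)(s_\mu s_\nu)$ by the Leibniz rule writes the same quantity as a combination of numbers $c^\lambda_{\hat\mu\hat\nu}$, with the same bound on the coefficients. This proves (b).
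\end{proof}

\begin{corollary}\label{c:size}
We have $C(n)\approx M(n)\lesssim2^{n/2}e^{-a_0\sqrt n}$.
\end{corollary}

\begin{proof}
Partitions of maximal dimension of sizes $n$, $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ form a heavy triple, by Proposition~\ref{p:exist} and Lemma~\ref{l:lipschitz}(c). Propositions~\ref{p:upper} and~\ref{p:nearby} then give $C(n)\approx M(n)$. Also $M(n)\leq2^{n/2}Z(\sqrt n)\approx2^{n/2}d_n$, and Theorem~\ref{t:vk} bounds $d_n$.
\end{proof}

Our last bound concerns triples that satisfy a Horn inequality almost with equality. In the case of equality there are well-known factorization theorems~\cite{KTT09,Rot11}. As in~\cite{BK06,Res10,Rot11}, we restrict invariants to a product of Schubert varieties.

\begin{proposition}\label{p:levi}
Let $\lambda,\mu,\nu$ have at most $N$ parts, with $|\lambda|=|\mu|+|\nu|$. Let $(I,J,K)$ be a Horn triple, and suppose that $\sigma=|\mu_I|+|\nu_J|-|\lambda_K|\geq0$. Then
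\[
c^\lambda_{\mu\nu}\leq3^\sigma\,\langle p_1^\sigma s_{\lambda_K},\,s_{\mu_I}s_{\nu_J}\rangle\,\langle s_{\lambda_{K^c}},\,p_1^\sigma s_{\mu_{I^c}}s_{\nu_{J^c}}\rangle .
\]
\end{proposition}

\begin{proof}
Write $\mathbb C^N=V_1\oplus V_2$ with $\dim V_1=r=|I|$. The stabilizer $P$ of $V_2$ in $\GL_N$ has Levi subgroup $L=\GL(V_1)\times\GL(V_2)$ and abelian nilradical $\mathfrak u=V_1^*\otimes V_2$. Let $\mathcal O_I$ be the set of complete flags $\mathcal F$ such that $\dim(\mathcal F_i\cap V_2)$ jumps exactly at the indices $i\in I^c$. It is a $P$-orbit, and its closure is an $L$-stable Schubert variety.

Let $V(\gamma)$ be the irreducible module with highest weight $\gamma$. Each flag determines a highest weight line in $V(\gamma)$. Let $D_{\gamma,I}$ be the span of these lines over the flags in $\mathcal O_I$. The orbit contains a coordinate flag whose $i$th basis vector lies in $V_1$ for $i\in I$ and in $V_2$ otherwise. The line of this flag generates the irreducible $L$-module $W_{\gamma,I}=V(\gamma_I)\boxtimes V(\gamma_{I^c})$, and it generates $D_{\gamma,I}$ under $P$. Hence $D_{\gamma,I}$ is a quotient of the $L$-module $\Sym(\mathfrak u)\otimes W_{\gamma,I}$.

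Put $\lambda^\vee=(-\lambda_N,\ldots,-\lambda_1)$ and $K^\vee=\{N+1-i\mid i\in K\}$. Then $V(\lambda^\vee)=V(\lambda)^*$ and $W_{\lambda^\vee,K^\vee}=W_{\lambda,K}^*$. For a fixed flag, the $(N-r)$-dimensional subspaces with jump set $I^c$ form a Schubert cell, whose cohomology class is indexed by the conjugate of $\tau(I)$. The partition $\tau(K^\vee)$ is the complement of $\tau(K)$ in the $r\times(N-r)$ rectangle. So the classes attached to $I$, $J$ and $K^\vee$ have intersection number $c^{\tau(K)}_{\tau(I)\tau(J)}>0$. By Kleiman transversality, the three cells meet for a general triple of flags. Moving a common point to $V_2$ shows that $\GL_N\cdot(\mathcal O_I\times\mathcal O_J\times\mathcal O_{K^\vee})$ is dense in the product of three flag varieties.

The space of $\GL_N$-invariant linear forms on $V(\mu)\otimes V(\nu)\otimes V(\lambda^\vee)$ has dimension $c^\lambda_{\mu\nu}$. Suppose that such a form vanishes on $D_{\mu,I}\otimes D_{\nu,J}\otimes D_{\lambda^\vee,K^\vee}$. By invariance and density it vanishes on every tensor product of three highest weight lines, so it is zero. Therefore
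\[
c^\lambda_{\mu\nu}\leq\dim\bigl(\Sym(\mathfrak u^{\oplus3})\otimes W\bigr)^L,\qquad W=W_{\mu,I}\otimes W_{\nu,J}\otimes W_{\lambda,K}^* .
\]
The center of $\GL(V_1)$ acts on $W$ with weight $\sigma$ and on $\mathfrak u$ with weight $-1$. So only $\Sym^\sigma(\mathfrak u^{\oplus3})$ contributes, and this module embeds in $3^\sigma$ copies of $\mathfrak u^{\otimes\sigma}$. Finally, $(\mathfrak u^{\otimes\sigma}\otimes W)^L$ is the tensor product of the two spaces
\begin{gather*}
\operatorname{Hom}_{\GL(V_1)}\bigl(V_1^{\otimes\sigma}\otimes V(\lambda_K),\,V(\mu_I)\otimes V(\nu_J)\bigr),\\
\operatorname{Hom}_{\GL(V_2)}\bigl(V(\lambda_{K^c}),\,V_2^{\otimes\sigma}\otimes V(\mu_{I^c})\otimes V(\nu_{J^c})\bigr).
\end{gather*}
Their dimensions are at most the two inner products in the statement.
\end{proof}

\section{Positivity and the nesting theorem}\label{s:main}

\begin{theorem}\label{t:positive}
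If $(\lambda,\mu,\nu)$ is a heavy triple and $n$ is sufficiently large, then $c^\lambda_{\mu\nu}>0$.
\end{theorem}

\begin{proof}
Suppose that $c^\lambda_{\mu\nu}=0$. By Theorem~\ref{t:horn} with $N=n$, there is a Horn triple $(I,J,K)$ such that
\begin{equation}\label{e:violated}
n_1:=|\mu_I|+|\nu_J|<|\lambda_K|,\qquad n_2:=|\mu_{I^c}|+|\nu_{J^c}|>|\lambda_{K^c}| .
\end{equation}
These two inequalities are equivalent, since $n_1+n_2=n$. Let $m=\min(n_1,n_2)$.

Take $\hat\lambda$ as in Proposition~\ref{p:nearby}(a), and put $\sigma=n_1-|\hat\lambda_K|$. Since $c^{\hat\lambda}_{\mu\nu}>0$, Theorem~\ref{t:horn} gives $\sigma\geq0$. By \eqref{e:violated}, $\sigma<|\lambda_K|-|\hat\lambda_K|=\pl$. We apply Proposition~\ref{p:levi} to $(\hat\lambda,\mu,\nu)$. Each of $p_1^\sigma s_{\hat\lambda_K}$ and $(p_1^\perp)^\sigma s_{\hat\lambda_{K^c}}$ is a sum of at most $n^\sigma$ Schur functions. So we can add $\sigma$ boxes to $\hat\lambda_K$, and remove $\sigma$ boxes from $\hat\lambda_{K^c}$, to obtain $\lambda^1\vdash n_1$ and $\lambda^2\vdash n_2$ with
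\begin{equation}\label{e:split}
c^{\lambda^1}_{\mu_I\nu_J}\;c^{\lambda^2}_{\mu_{I^c}\nu_{J^c}}\geq(3n^2)^{-\sigma}c^{\hat\lambda}_{\mu\nu}\gtrsim M(n).
\end{equation}
We rule this out in three cases, according to the size of $m$. Note that Lemma~\ref{l:shape} applies to $\lambda$, $\mu$ and $\nu$, and that $|\mu|,|\nu|=(1+o(1))\,n/2$.

\smallskip
\noindent\textbf{Case 1}: $m<\varepsilon_0\sqrt n$. By Proposition~\ref{p:moves}(a) and \eqref{e:kappa},
\[
\ell(\lambda)\leq2.75\sqrt n,\qquad\ell(\mu),\ell(\nu)\leq2.75\sqrt{n/2}<1.96\sqrt n .
\]
Since $|\lambda_K|>0$, we have $\min K\leq2.75\sqrt n$. By \eqref{e:hornfacts}, one of $\min I$ and $\min J$ is at most $1.38\sqrt n$. For large $n$ this is less than both $1.96\sqrt{|\mu|}$ and $1.96\sqrt{|\nu|}$. Lemma~\ref{l:shape}(c) gives $n_1\geq\varepsilon_0\sqrt n$.

Since $n_2>0$, we have $\min(I^c\cup J^c)\leq\max(\ell(\mu),\ell(\nu))$. By \eqref{e:hornfacts}, $\min K^c<1.96\sqrt n$. Lemma~\ref{l:shape}(c) gives $n_2>|\lambda_{K^c}|\geq\varepsilon_0\sqrt n$. So this case does not occur.

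\smallskip
\noindent\textbf{Case 2}: $\varepsilon_0\sqrt n\leq m\leq n^{0.9}$. By \eqref{e:split}, Corollary~\ref{c:size} and Lemma~\ref{l:lipschitz}(a),
\[
M(n)\lesssim C(m)\,C(n-m)\lesssim2^{m/2}e^{-a_0\sqrt m}M(n-m)\lesssim M(n)\exp\Bigl(-a_0\sqrt m+O\Bigl(\frac{m\log^2n}{\sqrt n}\Bigr)\Bigr).
\]
The error term is $o(\sqrt m)$. It follows that $\sqrt m=\pl$, which contradicts $m\geq\varepsilon_0\sqrt n$.

\smallskip
\noindent\textbf{Case 3}: $m>n^{0.9}$. Recall that $M(n)\geq2^{n/2}e^{-8\sqrt n}$. Thus \eqref{e:split} and Lemma~\ref{l:crude} give
\[
d(\lambda^1)\,d(\lambda^2)\geq e^{-O(\sqrt n\log n)} .
\]
Both factors are at most $1$, so Lemma~\ref{l:shape} applies to $\lambda^1$ and $\lambda^2$. We count the parts that are at least $n^{0.4}$. The count for $\hat\lambda$ is the sum of the counts for $\hat\lambda_K$ and $\hat\lambda_{K^c}$, and adding or removing a box changes a count by at most one. So the count for $\lambda$ is the sum of the counts for $\lambda^1$ and $\lambda^2$, up to $\pl$. By Lemma~\ref{l:shape}(b),
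\[
\sqrt{n_1}+\sqrt{n_2}-\sqrt n=O(n^{0.44}).
\]
But the left side is at least $\frac12\sqrt m>\frac12n^{0.45}$. This contradiction completes the proof.
\end{proof}

We can now prove the main theorem in its stronger form.

\begin{theorem}\label{t:strict}
For every $a>0$ there is an $n_0(a)$ with the following property. Let $n\geq n_0(a)$ and $\lambda\vdash n$, and suppose that
\[
c^\lambda_{\mu\nu}\geq C(n)\exp(-(\log n)^a).
\]
Then either $\mu$ and $\nu$ differ by a rook strip, or there are partitions $\mu^*,\nu^*$ with $c^\lambda_{\mu^*\nu^*}>c^\lambda_{\mu\nu}$.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:size} and Proposition~\ref{p:upper}, the triple $(\lambda,\mu,\nu)$ is heavy. Suppose that $\mu$ and $\nu$ do not differ by a rook strip, and take $\alpha,\beta,\mu^*,\nu^*$ as in Proposition~\ref{p:exchange}.

Put $t=\sqrt{n/2}$. The partitions $\mu$ and $\nu$ are $t$-narrow by Proposition~\ref{p:moves}(a). By \eqref{e:kappa} and the bound on $b(\alpha)$ and $b(\beta)$, so are $\alpha$ and $\beta$. Each is obtained from a $t$-heavy partition by moving one particle, so both are $t$-heavy by Proposition~\ref{p:moves}(b). Thus $(\lambda,\alpha,\beta)$ is a heavy triple. Theorem~\ref{t:positive} gives
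\[
c^\lambda_{\mu^*\nu^*}\geq c^\lambda_{\mu\nu}+c^\lambda_{\alpha\beta}>c^\lambda_{\mu\nu}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $c^\lambda_{\mu\nu}=C(n)$, the second alternative in Theorem~\ref{t:strict} is impossible. Since $|\mu|\leq|\nu|$, we conclude that $\mu\subseteq\nu$ and that $\nu/\mu$ is a rook strip. Finally $\nu\subseteq\lambda$, because $c^\lambda_{\mu\nu}>0$.
\end{proof}

\section{Restrictions of the largest representations of the symmetric group}\label{s:app}

The improvement in Theorem~\ref{t:strict} leaves $\lambda$ unchanged. It therefore applies to the restrictions of a fixed character $\chi^\lambda$ to the subgroups $S_k\times S_{n-k}$, provided that its dimension is nearly maximal.

\begin{corollary}\label{c:restriction}
Fix $a>0$ and let $n$ be sufficiently large. Let $\lambda\vdash n$ satisfy $d(\lambda)\geq d_n\exp(-(\log n)^a)$. Suppose that $(\mu,\nu)$ maximizes $c^\lambda_{\mu\nu}$ among all pairs of partitions, and that $|\mu|\leq|\nu|$. Then $\mu\subseteq\nu$, the diagram $\nu/\mu$ is a rook strip, and $|\nu|-|\mu|\leq\sqrt n$.
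\end{corollary}

\begin{proof}
By Proposition~\ref{p:exist} and Lemma~\ref{l:lipschitz}(c), $\lambda$ forms a heavy triple with partitions of maximal dimension of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Proposition~\ref{p:nearby}(b) and the maximality of $(\mu,\nu)$ give $c^\lambda_{\mu\nu}\gtrsim M(n)\approx C(n)$. The first two claims now follow from Theorem~\ref{t:strict}.

Let $q=|\nu|-|\mu|$. The boxes of $\nu/\mu$ lie at the ends of $q$ rows of $\nu$ of distinct lengths. Hence $(n+q)/2=|\nu|\geq q(q+1)/2$, that is, $q^2\leq n$.
\end{proof}

\end{document}
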